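\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{teo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\def\B{{\mathcal B}}

\title[The almost-additive variational principle]{A short proof of the almost-additive variational principle for countable Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the variational principle of Iommi and Yayama for almost-additive sequences on topologically mixing countable Markov shifts. The upper bound is a single application of Gibbs' inequality, and the existence of the pressure is a by-product. Their theorem on Gibbs and equilibrium measures is also proved directly.
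\end{abstract}

\maketitle

\section{Introduction}

The results considered here belong to two lines of work. One is the thermodynamic formalism for sequences of functions, begun by Falconer \cite{f} and developed for almost-additive sequences on compact spaces by Barreira \cite{b} and Mummert \cite{m}. The other is the formalism for countable Markov shifts of Gurevich \cite{gu}, Mauldin and Urba\'nski \cite{mu} and Sarig \cite{s1,s3}. Iommi and Yayama \cite{iy} joined them. Their main theorem \cite[Theorem 3.1]{iy} is a variational principle on an arbitrary topologically mixing countable Markov shift. A second theorem \cite[Theorem 4.1]{iy} provides Gibbs and equilibrium measures when the shift has big images and preimages.

The proof of the variational principle in \cite{iy} has three stages. First the pressure is shown to be well defined. Then it is approximated on finite state subshifts, where Barreira's variational principle is available. Finally, following Sarig \cite{s1,s4}, the free energy of a measure is bounded from above by merging all large symbols into one and sorting orbit segments by their first and last symbols. The segments with a large symbol at one end are the difficult ones. They are decomposed further and estimated with the transfer operator.

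Recent work in this setting \cite{cao,lcb} quotes the theorem from \cite{iy}. The sub-additive versions in \cite{kr,ily} need a specification property and do not contain it. For a single function, the upper bound can also be reached by inducing \cite{ijt} or, as in \cite{ctw} for non-compact flows, through a Katok entropy inequality. Cuneo's theorem \cite{cu} replaces an almost-additive sequence by a single function, after which a variational principle for that function is still required.

Our purpose is to give a proof that needs none of these tools. The idea is to use two truncations of the alphabet where Sarig's argument uses one. The first defines a partition with $m$ atoms, with which entropy is measured. The second, a finite set $B$ of symbols, decides which endpoints are acceptable. A segment of length $n$ with an endpoint outside $B$ is charged the trivial entropy $n\log m$. Since $B$ may grow while $m$ stays fixed, this charge vanishes in the limit, and the difficult case needs no analysis at all. The opposite inequality comes from concatenating loops independently. Together, the two inequalities show that the limit defining the pressure exists and does not depend on the base symbol, so the first stage disappears as well (see Section \ref{sec:var}).

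The inputs are the basic properties of entropy recalled in Section \ref{sec:def}. Kingman's theorem is used once, as in \cite{iy}, to restate the result with the limit inside the integral. Sorting by endpoints is Sarig's idea, and Gibbs' inequality and Bernoulli measures on loops are standard. What we add is the separation of the two truncations, which we have not seen in earlier proofs.

We also prove the second theorem of \cite{iy}, without finite state approximations or tightness estimates (see Section \ref{sec:gibbs}). That proof is an economical arrangement of classical ideas, which are credited there. A closing example shows which difficulties the hypotheses of the variational principle allow (see Section \ref{sec:ex}).

\section{Almost-additive Gurevich pressure} \label{sec:def}

Let $S$ be a countable alphabet and $(t_{ab})$ an $S\times S$ matrix of zeros and ones with no zero row or column. The shift $\sigma$ acts on
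\[\Sigma=\{x\in S^{\N_0}: t_{x_ix_{i+1}}=1\text{ for all }i\}.\]
A word $w\in S^n$ has length $|w|=n$ and defines the cylinder $[w]=\{x\in\Sigma: x_0\dots x_{n-1}=w\}$. It is \emph{admissible} if $[w]\ne\emptyset$. The empty word is allowed. We write $\B$ for the Borel sets and $\M$ for the invariant Borel probability measures. Throughout, $\Sigma$ is \emph{topologically mixing}: for all $a,b\in S$, the set $[a]\cap\sigma^{-n}[b]$ is non-empty for all large $n$.

\begin{defi}
Let $f_n:\Sigma\to(0,\infty)$ be continuous. We call $\F=\{\log f_n\}_{n\ge1}$ an \emph{almost-additive Bowen sequence} if there are $C\ge0$ and $M\ge1$ such that, for all $n,m\ge 1$ and $x\in\Sigma$,
\[e^{-C}\le\frac{f_{n+m}(x)}{f_n(x)f_m(\sigma^nx)}\le e^C
\quad\text{and}\quad f_n(y)\le Mf_n(x)\ \text{ for } y\in[x_0\dots x_{n-1}].\]
\end{defi}

\begin{defi}\label{def:P}
Fix $a\in S$. The \emph{Gurevich pressure} of such a sequence is
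\[P(\F)=\lim_{n\to\infty}\frac1n\log Z_n(\F,a),\quad\text{where}\quad
Z_n(\F,a)=\sum_{\sigma^nx=x,\ x_0=a}f_n(x).\]
\end{defi}

We do not assume that this limit exists; that will be part of Theorem \ref{vp}.

As usual, we pass from functions to weights on words. For a non-empty admissible word put $F(w)=e^C\sup_{[w]}f_{|w|}$. Give the empty word weight $1$ and inadmissible words weight $0$. Let $K=e^{2C}M^2$.

\begin{lema}
For $x\in\Sigma$, $n\ge1$ and words $u,v$,
\begin{gather}
f_n(x)\le F(x_0\dots x_{n-1})\le Kf_n(x),\label{comp}\\
F(uv)\le F(u)F(v),\label{sub}\\
F(u)F(v)\le KF(uv)\quad\text{if $uv$ is admissible.}\label{super}
\end{gather}
\end{lema}

\begin{proof}
The Bowen property gives \eqref{comp}. For the rest we may assume that $u,v$ have lengths $n,m\ge1$ and that $uv$ is admissible. For every $x\in[uv]$,
\[e^Cf_{n+m}(x)\le e^{2C}f_n(x)f_m(\sigma^nx)\le F(u)F(v)\le Kf_n(x)f_m(\sigma^nx)\le Ke^Cf_{n+m}(x).\]
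Take the supremum over $x$.
\end{proof}

A \emph{loop} is a word $w$ that begins with $a$ and for which $wa$ is admissible. Let $L_n$ be the sum of $F(w)$ over the loops of length $n$. These loops correspond to the points of $[a]$ fixed by $\sigma^n$, so
\begin{equation}\label{ZL}
Z_n(\F,a)\le L_n\le KZ_n(\F,a).
\end{equation}
Put $\phi_n(x)=\log F(x_0\dots x_{n-1})$, a sub-additive sequence by \eqref{sub}. If $\sup f_1<\infty$, then $c=\sup\phi_1$ is finite and $\phi_n\le cn$. In that case \eqref{comp} and Fekete's lemma give, for $\mu\in\M$,
\begin{equation}\label{Lambda}
\Lambda(\mu):=\lim_{n\to\infty}\frac1n\int\log f_n\,d\mu
=\lim_{n\to\infty}\frac1n\int\phi_n\,d\mu=\inf_n\frac1n\int\phi_n\,d\mu\in[-\infty,c].
\end{equation}
In particular, every $\phi_n$ is integrable when $\Lambda(\mu)>-\infty$.

Let $\alpha=\{[b]:b\in S\}$. For a partition $\beta$, write $\beta^n=\bigvee_{j<n}\sigma^{-j}\beta$, and write $\beta\le\alpha$ if $\alpha$ refines $\beta$. We use the following standard facts (see \cite[Chapter 4]{w}). The entropy $H_\mu(\beta)$ increases under refinement and is concave in $\mu$. If $\mu\in\M$ and $H_\mu(\beta)<\infty$, then $\frac1nH_\mu(\beta^n)$ converges to its infimum $h(\mu,\beta)$. Since cylinders generate $\B$, the Kolmogorov--Sinai theorem gives
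\begin{equation}\label{KS}
h(\mu)=\sup_{\beta\le\alpha\text{ finite}}h(\mu,\beta),
\qquad\text{and}\qquad h(\mu)=h(\mu,\alpha)\ \text{ if }H_\mu(\alpha)<\infty.
\end{equation}
We also need Gibbs' inequality (compare \cite[Lemma 9.9]{w}) for countable partitions.

\begin{lema}\label{gibbsineq}
Let $\mu$ be a probability measure and $\xi$ a countable measurable partition. Let $q>0$ be a function with a constant value $q(A)$ on each $A\in\xi$. If $\sum_Aq(A)\le Q<\infty$ and $\log q\in L^1(\mu)$, then
\[H_\mu(\xi)+\int\log q\,d\mu\le\log Q.\]
\end{lema}

\begin{proof}
If $\mu(A)>0$, the inequality $\log t\le t-1$ at $t=q(A)/(Q\mu(A))$ reads
\[-\mu(A)\log\mu(A)\le\mu(A)\log Q-\mu(A)\log q(A)+q(A)/Q-\mu(A).\]
The right side is absolutely summable. Sum over $A$.
\end{proof}

\section{The variational principle} \label{sec:var}

In this section $\F$ is an almost-additive Bowen sequence with $\sup f_1<\infty$, and
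\[V=\sup\{h(\mu)+\Lambda(\mu):\mu\in\M,\ \Lambda(\mu)>-\infty\}.\]
We compare $V$ with the loop sums in both directions. Neither $V$ nor $L_n$ is assumed to be finite.

\begin{prop}\label{lower}
For every $n\ge1$ we have $\frac1n\log(L_n/K)\le V$.
\end{prop}

\begin{proof}
Assume $L_n>0$. Take a finite non-empty set $E$ of loops of length $n$, and put $Z=\sum_{w\in E}F(w)$ and $p(w)=F(w)/Z$. Let $\nu$ be the law of $x=w_0w_1w_2\dots\in\Sigma$, where the $w_i\in E$ are independent with law $p$. Then $\nu$ is $\sigma^n$-invariant, so the average $\mu$ of the measures $\nu_j=\nu\circ\sigma^{-j}$, $0\le j<n$, belongs to $\M$.

Let $N=(r+1)n$. The first $N$ symbols of $\sigma^jx$ form a word $uw_1\dots w_rv$ with $|u|=n-j$, where $u$ and $v$ lie in a finite set of admissible words independent of $r$. This word determines $w_1,\dots,w_r$, and \eqref{super} bounds its weight from below. Hence, as $r\to\infty$,
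\[H_{\nu_j}(\alpha^N)\ge-r\sum_{w\in E}p(w)\log p(w),\qquad
\int\phi_N\,d\nu_j\ge r\sum_{w\in E}p(w)\log\frac{F(w)}K-O(1).\]
Add these inequalities and average over $j$. By concavity,
\[H_\mu(\alpha^N)+\int\phi_N\,d\mu\ge r\log(Z/K)-O(1).\]
Only finitely many symbols have positive $\mu$-measure, so $H_\mu(\alpha)<\infty$. Dividing by $N$ and letting $r\to\infty$, we find that $\Lambda(\mu)>-\infty$ and $h(\mu)+\Lambda(\mu)\ge\frac1n\log(Z/K)$. Take the supremum over $E$.
\end{proof}

The next proposition is where the two truncations appear.

\begin{prop}\label{upper}
We have $V\le\liminf_{n\to\infty}\frac1n\log L_n$.
\end{prop}

\begin{proof}
We may assume that the lower limit is less than $+\infty$. Let $s$ be a real number greater than it. Fix $\mu\in\M$ with $\Lambda(\mu)>-\infty$, a partition $\beta\le\alpha$ with $m<\infty$ atoms, and a finite non-empty set $B\subset S$. Let $W_n$ be the set of admissible words of length $n$ whose first and last symbols lie in $B$.

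By mixing, for some $k$ and every $b\in B$ there are words $u_b,v_b$ of length $k$ such that $u_b$ begins with $a$ and both $u_bb$ and $bv_ba$ are admissible. Send a word $w\in W_n$ with first symbol $b$ and last symbol $b'$ to the loop $u_bwv_{b'}$. This map is injective, so \eqref{super} gives $\sum_{w\in W_n}F(w)\le DL_{n+2k}$ with $D$ independent of $n$. Therefore
\begin{equation}\label{good}
\sum_{w\in W_n}F(w)\le e^{ns}\quad\text{for infinitely many }n.
\end{equation}

Take such an $n$ and let $G=\{x:x_0\in B,\ x_{n-1}\in B\}$. Let $\xi$ be the partition that cuts $G$ according to $\alpha^n$ and cuts $G^c$ according to $\beta^n$. Put
\[q=e^{\phi_n-ns}\ \text{ on }G,\qquad q=m^{-n}\ \text{ on }G^c.\]
The atoms in $G$ have total weight at most $1$ by \eqref{good}. So do those in $G^c$, of which there are at most $m^n$. Since $\xi$ refines $\beta^n$, Lemma \ref{gibbsineq} gives
\[H_\mu(\beta^n)+\int_G\phi_n\,d\mu\le\log2+ns\,\mu(G)+n\,\mu(G^c)\log m.\]
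Add the inequality $\int_{G^c}\phi_n\,d\mu\le nc\,\mu(G^c)$, and note that $\mu(G^c)\le2\mu\{x_0\notin B\}$ by invariance. Dividing by $n$ and letting $n\to\infty$ along \eqref{good}, we obtain
\begin{equation}\label{key}
h(\mu,\beta)+\Lambda(\mu)\le s+2\,|c-s+\log m|\ \mu\{x_0\notin B\}.
\end{equation}
Let $B$ increase to $S$, keeping $\beta$ fixed. The last term tends to zero, so $h(\mu,\beta)+\Lambda(\mu)\le s$. By \eqref{KS}, taking the supremum over $\beta$ and $\mu$ gives $V\le s$.
\end{proof}

We now have \cite[Theorem 3.1]{iy}, together with the existence of the pressure.

\begin{teo}\label{vp}
Suppose that $\F$ is an almost-additive Bowen sequence on a topologically mixing countable Markov shift, and that $\sup f_1<\infty$. Then the limit in Definition \ref{def:P} exists in $(-\infty,\infty]$, is independent of $a$, and satisfies
\[P(\F)=\sup_\mu\left\{h(\mu)+\lim_{n\to\infty}\frac1n\int\log f_n\,d\mu\right\}
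=\sup_\mu\left\{h(\mu)+\int\lim_{n\to\infty}\frac1n\log f_n\,d\mu\right\}.\]
Each supremum is over those $\mu\in\M$ for which the second summand is not $-\infty$.
\end{teo}

\begin{proof}
Propositions \ref{lower} and \ref{upper} give
\[\limsup_{n\to\infty}\frac1n\log L_n\le V\le\liminf_{n\to\infty}\frac1n\log L_n.\]
By \eqref{ZL}, the pressure exists and equals $V$, which does not involve $a$. Loops exist by mixing, so $V>-\infty$ by Proposition \ref{lower}.

Kingman's theorem \cite[Theorem 10.1]{w} states that, for a sub-additive sequence with $\phi_1^+\in L^1(\mu)$, the functions $\phi_n/n$ converge almost everywhere to a limit whose integral is $\inf_n\frac1n\int\phi_n\,d\mu$. By \eqref{comp} and \eqref{Lambda}, the second summands in the two suprema therefore agree for every $\mu\in\M$.
\end{proof}

\begin{rem}\label{why}
In \cite{s1,iy} the partition $\beta$ consists of the cylinders $[b]$, $b\in B$, and one remaining atom. With that choice the error in \eqref{key} is of order $\mu\{x_0\notin B\}\log|B|$, which need not tend to zero. One must then find an estimate on $G^c$ that is uniform in $m$. This is the task of \cite[Lemma 3.1(2)]{iy}, and it does not arise when $B$ and $\beta$ are independent.
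\end{rem}

\begin{rem}
The hypothesis $\sup f_1<\infty$ can be dropped if the suprema are taken over the measures with $\log f_1\in L^1(\mu)$. For these, $\phi_n$ is integrable and $\Lambda(\mu)$ is finite by \eqref{comp}--\eqref{super}. For any real $c$, inequality \eqref{sub} gives
\[\int_{G^c}\phi_n\,d\mu\le nc\,\mu(G^c)+n\int(\phi_1-c)^+\,d\mu.\]
Thus \eqref{key} acquires the extra term $\int(\phi_1-c)^+\,d\mu$. Let $B$ increase to $S$ and then let $c\to\infty$. Nothing else changes. For a single function, an extension of this kind appears in \cite{ijt}.
\end{rem}

\section{Gibbs measures} \label{sec:gibbs}

We turn to \cite[Theorem 4.1]{iy}, beginning with the notions in its statement.

\begin{defi}
A measure $\mu\in\M$ is \emph{Gibbs} for $\F$ if there are $D\ge1$ and $P\in\R$ such that
\[D^{-1}\le\frac{\mu[x_0\dots x_{n-1}]}{e^{-nP}f_n(x)}\le D\quad\text{for all }x\in\Sigma,\ n\ge1.\]
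It is an \emph{equilibrium measure} if $\Lambda(\mu)>-\infty$ and $h(\mu)+\Lambda(\mu)=P(\F)$.
\end{defi}

\begin{defi}
The shift has the \emph{big images and preimages (BIP) property} if there is a finite set $B_0\subset S$ such that every symbol can be preceded by a symbol of $B_0$ and followed by a symbol of $B_0$.
\end{defi}

The two-sided bound on partition sums and the averaging used below go back to Bowen \cite{bo}; see \cite{b,m,y} for sequences over finite alphabets. We average weights of words, so that dominated convergence takes the place of compactness. Mixing is obtained from the classical argument for exactness (compare Rokhlin \cite{ro}), and uniqueness from a bound on relative entropy (compare \cite{bo,blp}).

\begin{teo}\label{gibbs}
Suppose that $\F$ is an almost-additive Bowen sequence on a topologically mixing countable Markov shift with the BIP property, and that $\sum_{b\in S}\sup_{[b]}f_1<\infty$. Then $\F$ has a mixing Gibbs measure $\mu$. If $h(\mu)<\infty$, then $\mu$ is the unique equilibrium measure for $\F$.
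\end{teo}

\begin{proof}
\emph{Partition sums.} For some $k$, mixing lets us choose an admissible word of length $k$ from each symbol of $B_0$ to each symbol of $B_0$. Any two admissible words can be joined by one of these finitely many words. By \eqref{super}, there is $\gamma>0$ such that
\begin{equation}\label{glue}
\sum_{|w|=k}F(uwv)\ge\gamma F(u)F(v)\quad\text{for all words }u,v.
\end{equation}
Let $R_n=\sum_{|w|=n}F(w)$, so that $0<R_n\le R_1^n<\infty$. From \eqref{sub} and \eqref{glue},
\[R_{n+m}\le R_nR_m\le\gamma^{-1}R_{n+k+m}\le\gamma^{-1}R_kR_{n+m}.\]
Fekete's lemma, applied on both sides, gives $P\in\R$ with $e^{nP}\le R_n\le\gamma^{-1}R_ke^{nP}$. Moreover $P=P(\F)$, because $L_n\le R_n$ and
\[F(a)L_{n+2k+1}\ge\sum_{|z|=n+2k}F(aza)\ge\gamma^2F(a)^2R_n.\]
Replacing $f_n$ by $e^{-nP}f_n$ affects neither the hypotheses nor the conclusions. So we assume that $P(\F)=0$, and then $R_n$ is bounded away from $0$ and $\infty$.

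\smallskip
\emph{Existence.} For $i,j\ge k$ and a word $u$, put
\[\rho_{i,j}(u)=\sum_{|v|=i,\ |w|=j}F(vuw),\qquad
\rho_N(u)=\frac1{N^2}\sum_{i,j=k}^{k+N-1}\rho_{i,j}(u).\]
By \eqref{glue} and \eqref{sub},
\[\gamma^2R_{i-k}R_{j-k}F(u)\le\rho_{i,j}(u)\le R_iR_jF(u).\]
Hence $\rho_{i,j}$ and $\rho_N$ lie between two fixed positive multiples of $F$. There are countably many words, so a subsequence of $\rho_N$ converges pointwise to a function $\rho$ with the same bounds. Since $\sum_{b\in S}\rho_{i,j}(ub)=\rho_{i,j+1}(u)$ and $\sum_{b\in S}\rho_{i,j}(bu)=\rho_{i+1,j}(u)$, both $\sum_b\rho_N(ub)$ and $\sum_b\rho_N(bu)$ differ from $\rho_N(u)$ by $O(1/N)$. Their terms are dominated by a constant times $F(u)F(b)$, which is summable in $b$. Therefore
\[\sum_{b\in S}\rho(ub)=\rho(u)=\sum_{b\in S}\rho(bu).\]
Normalise $\rho$ to be $1$ on the empty word. By the first identity and Kolmogorov's extension theorem, $\mu[u]=\rho(u)$ defines a probability measure. It is carried by $\Sigma$ because $\rho$ vanishes on inadmissible words, and it is invariant by the second identity. For some $D\ge1$,
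\begin{equation}\label{G}
D^{-1}F(u)\le\mu[u]\le DF(u)\quad\text{for all words }u,
\end{equation}
so $\mu$ is Gibbs by \eqref{comp}.

\smallskip
\emph{Mixing.} Let $\mathcal A$ be the algebra of sets that are unions of cylinders of a common length. It generates $\B$. An inequality between two finite measures that holds on cylinders holds on $\mathcal A$, and hence on $\B$ by the monotone class theorem.

With $\kappa=\gamma D^{-3}$, inequalities \eqref{glue} and \eqref{G} give
\[\mu([u]\cap\sigma^{-|u|-k}A)\ge\kappa\,\mu[u]\,\mu(A)\]
for every cylinder $A$, and so for every $A\in\B$. Let $T\in\bigcap_n\sigma^{-n}\B$. For each $u$ we can write $T=\sigma^{-|u|-k}A$, with $\mu(A)=\mu(T)$. Thus $\mu(U\cap T)\ge\kappa\mu(U)\mu(T)$ for every cylinder $U$, and so for every $U\in\B$. Taking $U=T^c$ shows that $\mu(T)$ is $0$ or $1$. By the reverse martingale theorem, for $U,A\in\B$,
\[|\mu(U\cap\sigma^{-n}A)-\mu(U)\mu(A)|\le
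\big\|\mathbb E_\mu(\chi_U\mid\sigma^{-n}\B)-\mu(U)\big\|_{L^1(\mu)}\longrightarrow0.\]

\smallskip
\emph{Equilibrium.} Suppose that $h(\mu)<\infty$. By \eqref{G} and \eqref{sub},
\[\mu[b_0\dots b_{n-1}]\le D^{n+1}\mu[b_0]\cdots\mu[b_{n-1}].\]
Let $\beta\le\alpha$ be finite. Summing over symbols gives $\mu(\bigcap_{j<n}\sigma^{-j}A_j)\le D^{n+1}\prod_{j<n}\mu(A_j)$ for $A_j\in\beta$. It follows that $H_\mu(\beta^n)\ge nH_\mu(\beta)-(n+1)\log D$, and so $H_\mu(\beta)\le h(\mu)+\log D$. As $\beta$ is arbitrary, $H_\mu(\alpha)<\infty$. Now \eqref{G} gives
\[\Big|H_\mu(\alpha^n)+\int\phi_n\,d\mu\Big|\le\log D.\]
Dividing by $n$ and using \eqref{KS}, we get $h(\mu)+\Lambda(\mu)=0=P(\F)$.

\smallskip
\emph{Uniqueness.} Let $\nu$ be any equilibrium measure. By \eqref{KS} and \eqref{Lambda}, for every $n$,
\[H_\nu(\alpha^n)+\int\phi_n\,d\nu\ge nh(\nu)+n\Lambda(\nu)=0.\]
Let $t>0$ and let $U$ be a union of cylinders of length $n$. Apply Lemma \ref{gibbsineq} to $\nu$, the partition $\alpha^n$ and $q=e^{\phi_n+t\chi_U}$. By \eqref{G} the total weight is at most $D(1+e^t\mu(U))$, so
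\[t\,\nu(U)\le\log D+\log\big(1+e^t\mu(U)\big).\]
This holds for all $U\in\mathcal A$, and hence for all $U\in\B$ by the monotone class theorem. If $\mu(U)=0$, letting $t\to\infty$ gives $\nu(U)=0$. So $\nu$ has a density $g\in L^1(\mu)$. Since $\nu$ is invariant and $\mu$ is mixing,
\[\nu(A)=\int(\chi_A\circ\sigma^n)\,g\,d\mu\longrightarrow\mu(A)\quad\text{for every }A\in\B.\]
Thus $\nu=\mu$.
\end{proof}

\section{Example: A shift of renewal type} \label{sec:ex}

Let $S=\{1,2,\dots\}$, allow the transitions $b\to b+1$ and $b\to1$ for every $b$, and take $f_n\equiv1$. The shift is topologically mixing and has $2^{n-1}$ loops of length $n$ at the symbol $1$. Hence $P(\F)=\log2$.

Every point of $[1]$ has infinitely many preimages, so $\sup_x\sum_{\sigma y=x}f_1(y)=\infty$. The estimate in \cite[Lemma 3.1(2)]{iy} is expressed in terms of this quantity, and \cite{cao} states the variational principle under the assumption that it is finite. The example shows that it can be infinite when both $\sup f_1$ and $P(\F)$ are finite. The proof in Section \ref{sec:var} does not involve it.

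The finite partition $\beta$ is also needed here. Let $\pi$ be the probability vector with $\pi_b$ proportional to $1/((b+1)\log^2(b+1))$. It is stationary for the chain that moves from $b$ to $b+1$ with probability $\pi_{b+1}/\pi_b$ and to $1$ otherwise. The resulting Markov measure has $H_\mu(\alpha^n)=\infty$ for every $n$, while Theorem \ref{vp} gives $h(\mu)\le\log2$. For this measure $\mu\{x_0\ge m\}\log m$ tends to a positive constant. So the error term in Remark \ref{why} does not vanish when the two truncations are tied together.

\end{document}
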